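\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Factor Theorem for Block Codes]{Factor Theorem for Block Codes between
Bernoulli Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A35, 37B10, 11D07}
\keywords{Bernoulli shift, block factor, R\'enyi entropy, Frobenius coin problem}

\begin{abstract}
We study when one Bernoulli shift is the image of another under a sliding block
code. For rational probability vectors, we show that this is governed by the
R\'enyi entropies together with a family of arithmetic entropies attached to the
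primes: none of them can increase under a block code, and a block code exists
whenever all of them decrease by a positive margin. For vectors in general
position, the latter condition is necessary and sufficient. Using this factor
theorem, we also determine the closure of the block factor relation among all
real probability vectors.
\end{abstract}

\maketitle

\section{Introduction}

Sinai \cite{Sinai} proved that entropy alone decides whether one Bernoulli shift
is a \emph{measurable} factor of another. We consider the same question for
\emph{continuous} factor maps.

For a probability vector $p=(p_1,\dots,p_k)$ with positive entries, let $B(p)$
be the shift on $\{1,\dots,k\}^{\mathbb Z}$ with the product measure
$p^{\mathbb Z}$. Let $q=(q_1,\dots,q_l)$ be a second such vector. We call $B(q)$
a \emph{block factor} of $B(p)$ if some map of the form
\[
(\varphi x)_t=F(x_t,x_{t+1},\dots,x_{t+c}),\qquad t\in\mathbb Z,
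\]
sends $p^{\mathbb Z}$ to $q^{\mathbb Z}$. Any other finite window gives the same
notion, after composing with a shift.

Del Junco, Keane, Kitchens, Marcus and Swanson \cite{DKKMS}, and Tuncel
\cite{Tuncel}, settled the case of equal entropies in 1981.

\begin{thmA}
If $B(q)$ is a block factor of $B(p)$ and they have the same entropy, then $q$
is a permutation of $p$.
\end{thmA}

For unequal entropies, no general criterion has been found, to our knowledge. We
give one for rational vectors.

\subsection{A class of entropies}

The R\'enyi entropy of order $\alpha\in[0,\infty]$ is
\begin{equation}\label{renyi}
H_\alpha(p)=\frac1{1-\alpha}\log\sum\nolimits_i p_i^\alpha ,
\end{equation}
extended by continuity to $\alpha=1$ (the Shannon entropy $H(p)$) and to
$\alpha=\infty$. Suppose now that $p$ is rational. For a prime $v$, let
$|\cdot|_v$ be the $v$-adic absolute value, with $|v|_v=1/v$. For $\alpha\le0$
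and $s\ge0$ put
\begin{equation}\label{adic}
Z_{\alpha,v,s}(p)=\sum\nolimits_i p_i^\alpha\,|p_i|_v^s,\qquad
H_{\alpha,v,s}(p)=\frac1{1-\alpha}\log Z_{\alpha,v,s}(p).
\end{equation}

\begin{definition}
The \emph{gap} $\gamma(p,q)\in[-\infty,\infty)$ of two rational probability
vectors is the infimum of all the differences
\begin{align*}
&H_\alpha(p)-H_\alpha(q) &&(0\le\alpha\le\infty),\\
&H_{\alpha,v,s}(p)-H_{\alpha,v,s}(q) &&(\alpha\le 0,\ s\ge0,\ v\text{ prime}).
\end{align*}
\end{definition}

Our main result is the following factor theorem.

\begin{thm}\label{T:main}
Let $p,q$ be rational probability vectors. If $\gamma(p,q)>0$, then $B(q)$ is a
block factor of $B(p)$. If $\gamma(p,q)<0$, it is not.
\end{thm}

Let $D$ be the least common denominator of $p$, and write
\[
P=Dp,\qquad Q=Dq .
\]
The $P_i$ are positive integers with sum $D$ and greatest common divisor $1$.

\begin{definition}
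The pair $(p,q)$ is in \emph{general position} if
\begin{itemize}
\item[(G1)] no $q_j$ equals $p_i^\theta p_{i'}^{1-\theta}$ with $\theta\in[0,1]$
rational;
\item[(G2)] $\#\{i:|P_i|_v=1\}\ne\#\{j:|Q_j|_v=1\}$ for every prime $v$.
\end{itemize}
\end{definition}

For all but finitely many primes, (G2) only says that $k\ne l$.

\begin{thm}\label{T:iff}
Let $p,q$ be rational and in general position. Then $B(q)$ is a block factor of
$B(p)$ if and only if $\gamma(p,q)>0$.
\end{thm}

\begin{remark}
The rational pairs left undecided are those which have gap exactly $0$ and are
not in general position. For irrational vectors we obtain a sufficient condition
(Proposition \ref{P:code}) and Theorem \ref{T:closure} below, but no exact
criterion.
\end{remark}

\begin{remark}
Theorem \ref{T:main} holds without change for Bernoulli shifts over
$\mathbb Z^d$. For the first half, apply the one-dimensional code on every line
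parallel to a coordinate axis. For the second, use cubes instead of intervals in
Lemma \ref{L:nec}.
\end{remark}

\subsection{Codes between Bernoulli shifts}

Much is known when the window is allowed to depend on the point. Keane and
Smorodinsky \cite{KS77,KS79} constructed such finitary codes whenever
$H(p)\ge H(q)$. If $H(p)>H(q)$, the window can have exponential tails, see
Harvey, Holroyd, Peres and Romik \cite{HHPR}. If $H(p)=H(q)$, its moments are
restricted, see Parry \cite{Parry}, Schmidt \cite{Schmidt}, Harvey and Peres
\cite{HP} and Gabor \cite{Gabor}.

For bounded windows, the obvious codes merge letters. Given two finite lists
$U,V$ of positive numbers, we call $V$ a \emph{clustering} of $U$, and write
$U\to V$, if the entries of $U$ can be divided into groups whose sums are the
entries of $V$. Boyle and Tuncel \cite{BT} found a block factor $B(q)$ of $B(p)$
for which $q$ is not a clustering of $p$. We refer to Smorodinsky \cite{Smo} for
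further work on this problem, and to Boyle and Petersen \cite{BP} for a survey
of block codes between Markov measures.

R\'enyi entropies are known to control the weaker relation of majorization
between tensor powers, or in the presence of a catalyst. See Jonathan and Plenio
\cite{JP}, Aubrun and Nechita \cite{AN}, Klimesh \cite{Klimesh}, Turgut
\cite{Turgut} and Jensen \cite{Jensen}. A block code needs two more things. The
probabilities must add up \emph{exactly}, and the code must commute with the
shift, even near periodic points.

For exactness we use the idea of Xi and Xiong \cite[Lemma 1]{XX}. In order to
construct bilipschitz maps between graph-directed fractals, they regard small
cylinders as coins and regroup them into sets of prescribed measure. A reserve
of every denomination is put aside, each group is filled roughly, and the
remainder is paid from the reserve as in the Frobenius coin problem. Our
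denominations are exponentially large, and some are too scarce to be kept in
reserve for every group. The entropies \eqref{adic} express that an adequate
reserve exists.

\subsection{Real vectors and examples}

We measure the $\ell^1$ distance between vectors of different lengths by padding
with zeros. Theorem \ref{T:main} yields the following analogue of the main
result of \cite{AN}.

\begin{thm}\label{T:closure}
Let $p,q$ be real probability vectors. Then $H_\alpha(p)\ge H_\alpha(q)$ for all
$\alpha>1$ if and only if there are probability vectors $p',q'$, arbitrarily
close to $p,q$ in $\ell^1$, such that $B(q')$ is a block factor of $B(p')$.
\end{thm}

Multiplying $p$ and $q$ by $D$ does not change the ratio
$Z_{\alpha,v,s}(p)/Z_{\alpha,v,s}(q)$. We may therefore compute it with $P$ and
$Q$.

\begin{example}
Let $q=(1/2,1/2)$ and $p=(2,3,3)/8$. All R\'enyi entropies of $p$ exceed
$\log2$, and $Q$ is an integer vector. However, $Z_{0,3,1}(P)=5/3$ and
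$Z_{0,3,1}(Q)=2$. So the fair coin is not a block factor of $B(p)$.
\end{example}

\begin{example}
Let $q=(1/2,1/2)$ and $p=(1,5,7,9)/22$. No set of letters has probability $1/2$.
Every prime divides at most one $P_i$, so $Z_{\alpha,v,s}(P)\ge3\cdot9^\alpha$,
while $Z_{\alpha,v,s}(Q)\le2\cdot11^\alpha$. Also $H_\alpha(p)\ge\log(22/9)$.
Hence $\gamma(p,q)\ge\log(11/9)$, and the fair coin is a block factor of $B(p)$.
\end{example}

\begin{example}
Let $p=(8,8,1,1,1,1)/20$ and $q=(10,5,5)/20$. Since $8+8>10+5$, the vector $q$
does not even majorize $p$. As observed in \cite{JP}, $(10,5,5)\otimes(3,2)$
majorizes $(8,8,2,2)\otimes(3,2)$, where $\otimes$ denotes the list of all
products. Thus
\[
H_\alpha(p)>H_\alpha\big((8,8,2,2)/20\big)\ge H_\alpha(q)\qquad(0\le\alpha<\infty),
\]
and clearly $H_\infty(p)>H_\infty(q)$. Moreover $Z_{\alpha,v,s}(P)\ge4$ and
$Z_{\alpha,v,s}(Q)\le3\cdot5^\alpha$. So $\gamma(p,q)>0$, and $B(q)$ is a block
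factor of $B(p)$.
\end{example}

Section 2 collects the tools: a coin lemma, consequences of the entropy
inequalities, and markers. Theorem \ref{T:main} is proved in Section 3, where we
first cluster long words exactly and then assemble the clusterings into a block
code. Section 4 contains the proofs of Theorems \ref{T:iff} and \ref{T:closure}.
We end with some open questions.

\section{Preliminaries}

We always number the letters so that $q_1=\max_jq_j$, and we write $\gamma$ for
$\gamma(p,q)$.

\subsection{Coin lemma for large denominations}

The following lemma replaces \cite[Lemma 1]{XX}. The size of the reserve depends
on the ratios between the denominations, and not on their magnitude.

\begin{lemma}\label{L:coin}
Let $c_1,\dots,c_r$ be positive integers. Join $i$ to $j$ if $c_i/c_j$ is a
quotient of two integers in $[1,K]$, and suppose that this graph is connected.
Let $S$ be a multiple of $\gcd(c_1,\dots,c_r)$, and let $z\in\mathbb R^r$
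satisfy
\[
\sum\nolimits_i z_ic_i=S,\qquad z_i\ge2rK\ \text{ for all }i .
\]
Then for every integer $t\ge1$ there are non-negative integer vectors
$z^{1},\dots,z^{t}$ with
\[
\sum\nolimits_i z^{j}_ic_i=S\ \text{ for all }j,\qquad
\Big|\sum\nolimits_j z_i^{j}-tz_i\Big|\le rK\ \text{ for all }i.
\]
\end{lemma}

\begin{proof}
Renumber so that $c_1$ is the largest denomination and every $i>1$ is joined to
some $j<i$. Let $g_i=\gcd(c_1,\dots,c_i)$. If $ec_j=e'c_i$ with $j<i$ and
$1\le e,e'\le K$, then $g_{i-1}$ divides $e'c_i$, hence also $e'g_i$. Therefore
$g_{i-1}/g_i\le K$.

We claim that if $w\in\mathbb R^r$ and $T=\sum w_ic_i\in g_r\mathbb Z$, then
there is $n\in\mathbb Z^r$ with $\sum n_ic_i=T$ and $|n_i-w_i|\le rK$ for all
$i$. Choose $n_r,\dots,n_2$ in this order. Suppose that
$T_i=T-\sum_{h>i}n_hc_h$ lies in $g_i\mathbb Z$. Since $c_i/g_i$ is prime to
$g_{i-1}/g_i$, the integers $n_i$ with $T_i-n_ic_i\in g_{i-1}\mathbb Z$ form a
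residue class modulo $g_{i-1}/g_i$. Take one with $|n_i-w_i|\le K$. Finally
$n_1=T_1/c_1$ is an integer, and $|n_1-w_1|\le(r-1)K$ because $c_1$ is largest.
This proves the claim.

Apply the claim to $w=jz$ to get $n^{j}$ for $1\le j\le t$, and let $n^0=0$. The
vectors $z^{j}=n^{j}-n^{j-1}$ have the required properties.
\end{proof}

\subsection{Clustering}

A block code $\varphi$ with window $c+1$ maps words of length $n+c$ to words of
length $n$. For a word $u$, let $P(u)$ be the product of the $P_i$ along $u$,
and define $p(u)$, $Q(w)$, $q(w)$ likewise. If $\varphi$ sends $B(p)$ to $B(q)$,
then
\begin{equation}\label{preimage}
D^cQ(w)=\sum\nolimits_{\varphi(u)=w}P(u)\quad\text{for every word }w.
\end{equation}

\begin{lemma}\label{L:nec}
If $B(q)$ is a block factor of $B(p)$, then $\gamma\ge0$. If $\gamma\ge0$, then
$Q$ is an integer vector.
\end{lemma}

\begin{proof}
Let $E$ be one of the entropies \eqref{renyi}, \eqref{adic}. It is additive
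under $\otimes$, and it does not increase under clustering. For \eqref{renyi}
this is standard. For \eqref{adic} it holds because $f(x)=x^\alpha|x|_v^s$
satisfies $f(x+y)\le\max(f(x),f(y))$ for positive rationals $x,y$. Since
$p^{\otimes(n+c)}\to q^{\otimes n}$, we have $nE(q)\le(n+c)E(p)$ for all $n$,
and so $E(q)\le E(p)$.

If $\gamma\ge0$, take $\alpha=0$ and let $s\to\infty$. We get
$\max_j|Q_j|_v\le\max_i|P_i|_v=1$ for every prime $v$.
\end{proof}

The same proof gives $H_\alpha(q)\le H_\alpha(p)$ for block factors between real
vectors.

\subsection{Distributions on the alphabets}

Assume $\gamma\ge0$. For a probability vector $\xi$ on $\{1,\dots,k\}$, with
zero entries allowed, put
\[
L(\xi)=\sum\xi_i\log P_i,\quad O_v(\xi)=-\sum\xi_i\log|P_i|_v,\quad
I(\xi)=\log D-H(\xi)-L(\xi).
\]
Here $I(\xi)=\sum\xi_i\log(\xi_i/p_i)$ is convex, non-negative, and zero only at
$p$. The letter $\eta$ will denote a probability vector on $\{1,\dots,l\}$, and
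$L(\eta),O_v(\eta),I(\eta)$ are defined with $Q$ in place of $P$. For all real
$\alpha$ and $s$, the Gibbs variational formula reads
\begin{equation}\label{gibbs}
\max_\xi\big(H(\xi)+\alpha L(\xi)-sO_v(\xi)\big)
=\log\sum\nolimits_iP_i^\alpha|P_i|_v^s ,
\end{equation}
and similarly for $Q$. We say that $\xi$ \emph{fits} $\eta$ \emph{with margin}
$\delta$ if
\[
H(\xi)\ge H(\eta)+\delta\quad\text{and}\quad L(\xi)\le L(\eta)-\delta .
\]
For $\delta>0$, this means that long words with letter frequencies $\xi$ are
more numerous and less probable than those with frequencies $\eta$.

\begin{lemma}\label{L:adic}
Suppose $\gamma\ge0$. For every $\eta$ and every prime $v$, some $\xi$ fits
$\eta$ with margin $\gamma$ and satisfies $O_v(\xi)\le O_v(\eta)$.
\end{lemma}

\begin{proof}
The set of triples $(h,\ell,o)$ such that $h\le H(\xi)$, $\ell\ge L(\xi)$ and
$o\ge O_v(\xi)$ for some $\xi$ is closed and convex. Suppose that it does not
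contain $(H(\eta)+\gamma,L(\eta)-\gamma,O_v(\eta))$. By separation there are
$\lambda\ge0$, $\alpha\le0$, $s\ge0$ with
\[
\max_\xi\big(\lambda H(\xi)+\alpha L(\xi)-sO_v(\xi)\big)
<\lambda(H(\eta)+\gamma)+\alpha(L(\eta)-\gamma)-sO_v(\eta).
\]
As the inequality is strict, we may increase $\lambda$ slightly and then
normalize to $\lambda=1$. By \eqref{gibbs},
$\log Z_{\alpha,v,s}(P)<\log Z_{\alpha,v,s}(Q)+(1-\alpha)\gamma$. This
contradicts the definition of $\gamma$.
\end{proof}

\begin{lemma}\label{L:types}
Suppose $\gamma>0$. There are $\varepsilon>0$ and $\delta\in(0,\gamma]$ such
that, with margin $\delta$ throughout,
\begin{itemize}
\item[(i)] if $I(\xi)\le\varepsilon$ and $I(\eta)\le\varepsilon$, then $\xi$
fits $\eta$;
\item[(ii)] if $I(\eta)\ge\varepsilon$, then some $\xi$ with
$I(\xi)\le I(\eta)-\delta$ fits $\eta$;
\item[(iii)] if $I(\xi)\ge\varepsilon$ and $H(\xi)\ge\varepsilon$, then $\xi$
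fits some $\eta$ with $I(\eta)\le I(\xi)-\delta$;
\item[(iv)] if $H(\xi)\le\varepsilon$, then $H(\xi)+L(\xi)\le\log Q_1-\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Using \eqref{renyi}, and \eqref{adic} with $s=0$, we obtain
\begin{equation}\label{power}
\sum P_i^\alpha>\sum Q_j^\alpha\quad(\alpha<1),\qquad
\sum P_i^\alpha<\sum Q_j^\alpha\quad(\alpha>1).
\end{equation}
Letting $\alpha$ tend to $1$, $-\infty$ and $+\infty$ in the definition of
$\gamma$, we also have
\[
H(p)>H(q),\qquad \min P_i<\min Q_j,\qquad \max P_i<Q_1 .
\]
The first inequality says that $p$ fits $q$ with a positive margin. So (i) and
(iv) hold for all small $\varepsilon$ and $\delta$. Fix such an $\varepsilon$.
By compactness, it is enough to prove (ii) and (iii) with strict inequalities in
place of a uniform margin.

For (ii), it suffices to find $\xi$ with $I(\xi)<I(\eta)$ and $L(\xi)<L(\eta)$,
since then $H(\xi)>H(\eta)$. If there is none, convexity gives
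$\lambda,\mu\ge0$, not both zero, such that
\[
\lambda\big(I(\xi)-I(\eta)\big)+\mu\big(L(\xi)-L(\eta)\big)\ge0
\quad\text{for all }\xi .
\]
The choice $\xi=p$ excludes $\mu=0$, and $\min P_i<\min Q_j$ excludes
$\lambda=0$. Normalize to $\lambda=1$ and put $\alpha=1-\mu<1$. Then
$H(\xi)+\alpha L(\xi)\le H(\eta)+\alpha L(\eta)$ for all $\xi$. By
\eqref{gibbs}, this contradicts \eqref{power}.

For (iii), we first find $\eta$ with $I(\eta)<I(\xi)$ and $L(\eta)>L(\xi)$. If
there is none, we get $\lambda,\mu\ge 0$, not both zero, with
\[
\lambda\big(I(\eta)-I(\xi)\big)-\mu\big(L(\eta)-L(\xi)\big)\ge0
\quad\text{for all }\eta .
\]
Now $\eta=q$ excludes $\mu=0$, and $\max P_i<Q_1$ excludes $\lambda=0$. For
$\lambda=1$ we contradict \eqref{power} at $\alpha=1+\mu$.

Next move $\eta$ along the segment towards the point mass at the letter $1$.
This does not decrease $L(\eta)$. If $I(\eta)<I(\xi)$ all the way, take the
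endpoint, where $H(\eta)=0<H(\xi)$. Otherwise, at the first point where
$I(\eta)=I(\xi)$ we have $H(\eta)<H(\xi)$, and we take a slightly earlier point.
In both cases $I(\eta)<I(\xi)$, $H(\eta)<H(\xi)$ and $L(\eta)>L(\xi)$.
\end{proof}

\subsection{Markers}\label{S:markers}

Fix $N\ge2$ and $x\in\{1,\dots,k\}^{\mathbb Z}$. Write $x[t,u)$ for the word
$x_t\cdots x_{u-1}$. A time $t$ is \emph{quiet} if $x[t-3N,t)$ has a period
$\pi$ with $1\le\pi<N$. In this case we call $a_t=x_{t-\pi}$ the
\emph{prediction} at $t$. It does not depend on $\pi$, because
$x_{t-\pi}=x_{t-\pi-\pi'}=x_{t-\pi'}$ for any other such period $\pi'$.

Let $t$ be quiet. If $x_t=a_t$, then $t+1$ is quiet. On the other hand,
\begin{equation}\label{break}
\text{if }x_t\ne a_t,\text{ then none of }t+1,\dots,t+N\text{ is quiet.}
\end{equation}
Indeed, if one of them were quiet with period $\pi'$, we would have
$x_t=x_{t-\pi'}=x_{t-\pi'-\pi}=x_{t-\pi}$.

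We need the following form of Krieger's marker lemma \cite{Krieger}.

\begin{lemma}\label{L:marker}
There are an integer $R\geq 1$ and a rule assigning to each $x$ a set of
\emph{markers} in $\mathbb Z$ such that
\begin{itemize}
\item[(M1)] whether $t$ is a marker depends only on the word $x[t-R,t+R)$;
\item[(M2)] distinct markers are at distance at least $N$;
\item[(M3)] no marker is quiet, and every non-quiet time is at distance less
than $N$ from a marker;
\item[(M4)] if $t-1$ is quiet and $t$ is not, then $t$ is a marker.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M_0$ be the set of times described in (M4). By \eqref{break} they are at
least $N$ apart. List the words $w_1,\dots,w_r$ of length $3N$ which have no
period less than $N$. Obtain $M_h$ from $M_{h-1}$ by adding every $t$ such that
$x[t-3N,t)=w_h$ and $|t-t'|\ge N$ for all $t'\in M_{h-1}$. Two occurrences of
$w_h$ are at least $N$ apart, so (M2) is preserved. Each step uses a bounded
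window. The set $M_r$ has all four properties.
\end{proof}

\section{Bernoulli shifts with positive gap}

The second half of Theorem \ref{T:main} is contained in Lemma \ref{L:nec}. The
first half rests on two propositions. One is arithmetic.

\begin{proposition}\label{P:cluster}
Suppose $\gamma>0$. Let $U,V$ be finite lists of positive integers with the same
sum, and let $\gcd U=1$. Then for all large $n$,
\[
U\otimes P^{\otimes n}\to V\otimes Q^{\otimes n}.
\]
\end{proposition}

The other is dynamical, and holds for real vectors. If $q_1>\max_ip_i$ and $a$
is a letter, let $p^{(a)}$ be the list $p$ with the entry $p_a$ deleted, and let
$q^{(a)}=(q_1-p_a,q_2,\dots,q_l)$.

\begin{proposition}\label{P:code}
Let $p,q$ be real probability vectors with $q_1>\max_ip_i$. Suppose that for all
large $n$ and every letter $a$,
\begin{equation}\label{hyp}
p^{\otimes n}\to q^{\otimes n}\quad\text{and}\quad
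p^{(a)}\otimes p^{\otimes n}\to q^{(a)}\otimes q^{\otimes n}.
\end{equation}
Then $B(q)$ is a block factor of $B(p)$.
\end{proposition}

Let us first deduce Theorem \ref{T:main}. If $\gamma>0$, then $q_1>\max_ip_i$
and $Q$ is an integer vector. Apply Proposition \ref{P:cluster} with $U=V=(1)$,
and with $U=Dp^{(a)}$, $V=Dq^{(a)}$. This gives \eqref{hyp}, once we know that
$\gcd(Dp^{(a)})=1$.

Suppose that a prime $v$ divides all $P_i$ with $i\ne a$. Then $v$ divides
neither $P_a$ nor $D$, so some $Q_j$ is prime to $v$. Hence $Z_{0,v,s}(Q)\ge1$,
while $Z_{0,v,s}(P)\to1$ as $s\to\infty$. This contradicts $\gamma>0$. Theorem
\ref{T:main} now follows from Proposition \ref{P:code}.

\subsection{Proof of Proposition \ref{P:cluster}}

Call the entries of $U\otimes P^{\otimes n}$ \emph{coins} and the entries of
$V\otimes Q^{\otimes n}$ \emph{boxes}. We have to distribute the coins so that
every box receives exactly its value.

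A coin is indexed by a position in $U$ and a word of length $n$. Its \emph{kind}
consists of this position and the vector $\xi$ of letter frequencies of the
word. By the usual count of words with given frequencies \cite{CK}, such a kind
has $e^{nH(\xi)+o(n)}$ members, each of value $e^{nL(\xi)+o(n)}$. Their total
value, the \emph{mass} of the kind, is $D^ne^{-nI(\xi)+o(n)}$. Kinds of boxes
are defined in the same way, with frequency vectors $\eta$, and obey the same
estimates. All error terms are uniform. The total number $m$ of kinds of coins
and boxes is bounded by a polynomial in $n$.

The box $V_1Q_1^n$ indexed by the word $1\cdots1$ is the only member of its
kind. We call it the \emph{last box}, and the others \emph{ordinary}. Take
$\varepsilon,\delta$ from Lemma \ref{L:types}. Below, $\kappa>0$ is a small
constant independent of $n$, and $n$ is large.

\medskip
\textbf{Step 1: the coins allowed in a box.}
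Two kinds of coins are \emph{neighbours} if they contain coins whose words
differ in at most one letter. The ratio of their values is then a quotient of
two integers not exceeding $K=\max U\cdot\max_iP_i$.

Consider an ordinary box with frequency vector $\eta$. Let $\mathcal A$ be the
set of kinds of coins which fit $\eta$ with margin $\delta/2$. A kind is
\emph{allowed} in the box if it is joined to $\mathcal A$ by a chain of
neighbours, all of which fit $\eta$ with margin $\delta/4$. We need two facts.

First, the allowed kinds form a connected graph. The vectors which fit $\eta$
with margin $\delta/2$ form a convex set, as $H$ is concave. Any two kinds in
$\mathcal A$ are joined by a chain of neighbours whose frequency vectors stay
within $O(1/n)$ of a segment in this set. By uniform continuity, the whole chain
fits $\eta$ with margin $\delta/4$.

Second, the greatest common divisor of the allowed values divides the value of
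the box. Given a prime $v$, take $\xi$ from Lemma \ref{L:adic}. Round all
coordinates of $n\xi$ down, and add the deficit to a letter $i$ with
$v\nmid P_i$. This moves $\xi$ by $O(1/n)$ and does not increase $O_v$. Choose
also an entry of $U$ prime to $v$. We obtain a kind in $\mathcal A$ whose value
has $v$-adic valuation at most that of the box.

In the last box all kinds are allowed.

\medskip
\textbf{Step 2: a distribution in real amounts.}
Let $\rho=2m^2K$. As a reserve, put $\rho$ coins of every allowed kind into each
ordinary box. Put $\rho$ coins of every kind with $H(\xi)\ge\delta/4$ into the
last box. By the margin $\delta/4$ and the inequality $\max_iP_i<Q_1$, the
reserves take up a fraction at most $e^{-\kappa n}$ of each kind of coins and of
each box.

Call a kind, of coins or of boxes, \emph{central} if $I\le\varepsilon$ at its
frequency vector. To each non-central kind we assign a \emph{partner} on the
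opposite side, such that
\begin{itemize}
\item the coins of the one kind are allowed in the boxes of the other;
\item the mass of the partner is larger by a factor at least $e^{\kappa n}$.
\end{itemize}
For a kind of boxes, use Lemma \ref{L:types}(ii) and round $\xi$ to a frequency
vector. For a kind of coins with $H(\xi)\ge\varepsilon$, use (iii) in the same
way. For a kind of coins with $H(\xi)<\varepsilon$, take the last box and use
(iv).

Treat the non-central kinds in order of increasing mass. A kind of coins gives
all that is left of it to its partner. A kind of boxes takes all that it still
lacks from its partner. Before its own turn, a kind has been involved only in
the reserves and in at most $m$ transfers, each at most $e^{-\kappa n}$ times
its mass. So the amount it has left, or lacks, is positive. After its turn it is
not involved again.

The same estimate shows that all central kinds have a positive amount left, or
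lacking, at the end. Since $U$ and $V$ have the same sum, the remaining supply
equals the remaining demand. By Lemma \ref{L:types}(i), central coins are
allowed in all central boxes, so we can complete the distribution.

Finally, share the amounts equally among the boxes of each kind. Every box now
holds real amounts of allowed coins, with the correct total value, and these
amounts include its reserve.

\medskip
\textbf{Step 3: a distribution in whole coins.}
Apply Lemma \ref{L:coin} to each kind of ordinary boxes. Here the $c_i$ are the
allowed values, $z$ is the content of one box, and $t$ is the number of boxes.
The hypotheses hold by Step 1 and because $\rho\ge2mK$. Every ordinary box is
then filled exactly with whole coins.

The total number of coins of a given kind used by the ordinary boxes has changed
by at most $m^2K\le\rho$. It has not changed if $H(\xi)<\delta/4$, since such
coins are allowed in no ordinary box. Thus the reserve of the last box covers
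all changes, and no kind is overdrawn. Put all remaining coins into the last
box. Their value is correct, because the coins and the boxes have the same total
value. Proposition \ref{P:cluster} is proved.

\subsection{Proof of Proposition \ref{P:code}}

Choose $N\ge2$ such that \eqref{hyp} holds for $n\ge N$. Take the markers of
Lemma \ref{L:marker}, and let $d=R+2N$. We will use the markers with delay $d$,
so that the cutting of $x$ into blocks never depends on future letters. Write
$x_{<t}$ for $(x_u)_{u<t}$.

Let $m(t)$ be the first marker in $(t-d,t]$, if there is one.

\begin{lemma}\label{L:past}
The existence and the value of $m(t)$ are determined by $x_{<t}$. If $m(t)$ does
not exist, then $t$ is quiet.
\end{lemma}

\begin{proof}
By (M1), the markers in $(t-d,t-d+2N)$ are determined by $x_{<t}$. If there is
none, then $t-d+N$ is quiet by (M3). By (M3) and (M4), the first marker after
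$t-d+N$ is then the first non-quiet time after $t-d+N$. Whether a time $u\le t$
is quiet depends only on $x_{<t}$.
\end{proof}

Call $t$ a \emph{cut} if $t-d$ is a marker or $m(t)$ does not exist. This is
determined by $x_{<t}$, and also by a bounded window around $t$. Every interval
$[t,t+d]$ contains a cut, namely $t$ or $m(t)+d$. For a cut $t$, the next cut is
found as follows.

\textbf{Case A}: $m(t)$ exists. Then $t-d$ is a marker and the next cut is
$m(t)+d$. The length $n=m(t)+d-t$ of the block lies in $[N,d]$ by (M2), and it
is determined by $x_{<t}$.

\textbf{Case B}: $m(t)$ does not exist and $x_t=a_t$. Then $t+1$ is quiet, so it
is not a marker. Hence $m(t+1)$ does not exist, and the next cut is $t+1$.

\textbf{Case C}: $m(t)$ does not exist and $x_t\ne a_t$. Then $t+1$ is a marker
by \eqref{break} and (M4), and the next cut is $t+d+1$.

\medskip
By \eqref{hyp}, for $N\le n\le d$ there is a map $\Phi_n$ between words of
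length $n$ which sends $p^{\otimes n}$ to $q^{\otimes n}$. For each letter $a$
there is also a map $\Psi_a$, from words of length $d+1$ not beginning with $a$
to words of length $d+1$, which sends $p^{(a)}\otimes p^{\otimes d}$ to
$q^{(a)}\otimes q^{\otimes d}$. Define $y=\varphi x$ on the block starting at a
cut $t$ by
\[
\begin{aligned}
y[t,t+n)&=\Phi_n\big(x[t,t+n)\big)&&\text{in Case A},\\
y_t&=1&&\text{in Case B},\\
y[t,t+d+1)&=\Psi_{a_t}\big(x[t,t+d+1)\big)&&\text{in Case C}.
\end{aligned}
\]
All rules commute with the shift and use bounded windows, so $\varphi$ is a
block code.

Let $x$ have law $p^{\mathbb Z}$. We claim that for every $t$ and every word
$w=w_1\cdots w_r$,
\begin{equation}\label{law}
\mathbb P\big(y[t,t+r)=w\mid x_{<t}\big)=q(w)
\quad\text{on the event that $t$ is a cut.}
\end{equation}
We use induction on $r$, the case $r=0$ being trivial. The output on a block is
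determined by the letters before the next cut. So the induction hypothesis at
the next cut applies to any part of $w$ which extends beyond the block.

Suppose $m(t)$ exists. Given $x_{<t}$, the length $n$ is fixed and $y[t,t+n)$
has law $q^{\otimes n}$. Together with the induction hypothesis at $t+n$, this
gives \eqref{law}.

Suppose $m(t)$ does not exist. Given $x_{<t}$, the letter $a=a_t$ is fixed. By
the induction hypothesis at $t+1$, Case B contributes
\[
p_a\,\mathbf 1_{\{w_1=1\}}\;q(w_2\cdots w_r)
\]
to the left side of \eqref{law}. By the choice of $\Psi_a$ and the induction
hypothesis at $t+d+1$, Case C contributes
\[
\big(q_{w_1}-p_a\,\mathbf 1_{\{w_1=1\}}\big)\,q(w_2\cdots w_r).
\]
The sum is $q(w)$, which proves \eqref{law}.

Let $\tau$ be the first cut in $[-d,0]$. The event $\{\tau=t\}$ is determined by
$x_{<t}$. By \eqref{law}, given this event, $(y_u)_{u\ge t}$ is i.i.d.\ with law
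$q$. Hence so is $(y_u)_{u\ge0}$, and by stationarity $y$ has law
$q^{\mathbb Z}$. Proposition \ref{P:code} is proved.

\section{General position and real vectors}

We first show that a block code can preserve one of the entropies only in a
degenerate situation. This gives Theorem \ref{T:iff}. We then obtain Theorem
\ref{T:closure} by adding many small letters.

\subsection{The case of equality}

Let $\varphi$ be a block code from $B(p)$ to $B(q)$ with window $c+1$, where
$p,q$ are rational. By Lemma \ref{L:nec}, $Q$ is an integer vector. For a
positive integer $x$, we read $|x|_v^\infty$ as $1$ if $v\nmid x$ and as $0$
otherwise.

\begin{lemma}\label{L:equal}
Let $f(x)=x^\alpha$ with $0<\alpha\ne1$, or $f(x)=x^\alpha|x|_v^s$ with
$\alpha\le0$ and $0\le s\le\infty$. If $\sum_if(P_i)=\sum_jf(Q_j)$, then
\[
\#\{i:f(P_i)>0\}=\#\{j:f(Q_j)>0\}.
\]
\end{lemma}

\begin{proof}
Let $Z>0$ be the common sum. Let $\mu,\nu$ be the Bernoulli measures with
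weights $f(P_i)/Z$ and $f(Q_j)/Z$. We claim that there is $C$ with the following
property.
\begin{itemize}
\item[$(*)$] For every word $w$ of length $n$ with $\nu[w]>0$, there is a word
$u$ of length $n+c$ such that $\mu[u]\ge\nu[w]/C$ and $\varphi(u)$ differs from
$w$ in at most $C$ places.
\end{itemize}

Suppose $\alpha\le0$. By \eqref{preimage}, some $u$ with $\varphi(u)=w$
satisfies
\[
|P(u)|_v\ge|D^cQ(w)|_v\quad\text{and}\quad P(u)\le D^cQ(w).
\]
For $s<\infty$ this gives $f(P(u))\ge f(D^c)f(Q(w))$, which proves $(*)$. For
$s=\infty$ we have $v\nmid Q(w)$, so $u$ contains only a bounded number of
letters $i$ with $v\mid P_i$. Replace them by a fixed letter with $v\nmid P_i$.
This changes $P(u)$ by a bounded factor and $\varphi(u)$ in boundedly many
places, and $(*)$ follows.

Suppose $\alpha>0$. The function $x^\alpha$ is subadditive or superadditive. By
\eqref{preimage}, one of the measures $\varphi\mu$, $\nu$ is therefore bounded
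by a constant multiple of the other. Both are ergodic, so they are equal. Hence
the numbers $t_u=P(u)/(D^cQ(w))$, for $\varphi(u)=w$, satisfy
\[
\sum t_u=1,\qquad \sum t_u^\alpha=Z^cD^{-c\alpha}.
\]
Thus $\max t_u\ge(Z^cD^{-c\alpha})^{1/(\alpha-1)}$, and $(*)$ follows again.

Now fix $r$ and $\varepsilon>0$. Call a word typical for a measure if the
frequencies of its subwords of length at most $r+c$ are within $\varepsilon$ of
their measures. For large $n$, the $\nu$-typical words $w$ have total
$\nu$-measure at least $1/2$. In $(*)$, a given $u$ serves only polynomially
many $w$. So the words $u$ which serve typical $w$ have total $\mu$-measure at
least $n^{-C'}$ for some constant $C'$. The words which are not $\mu$-typical
have exponentially small total measure. Hence there is a pair $u,w$ as in $(*)$
with both words typical.

Letting $n\to\infty$ and then $\varepsilon\to0$, for each $r$, we get
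$\varphi\mu=\nu$. The inequality $\mu[u]\ge\nu[w]/C$ shows moreover that the
entropy of $\mu$ is at most that of $\nu$. So the two entropies are equal. Apply
Theorem A to the restriction of $\varphi$ to the support of $\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{T:iff}}

By Theorem \ref{T:main}, we only have to show that $\gamma>0$ if a block code
exists. We know that $\gamma\ge0$, and (G2) gives $k\ne l$.

The difference $H_\alpha(p)-H_\alpha(q)$ is continuous on $[0,\infty]$. It is
non-zero at $\alpha=1$ by Theorem A, at $\alpha=\infty$ by (G1), and elsewhere
by Lemma \ref{L:equal}. So it has a positive minimum.

If $v$ divides no $P_i$, then $Z_{\alpha,v,s}(P)/Z_{\alpha,v,s}(Q)$ is smallest
at $s=0$, where it does not depend on $v$. It therefore suffices to bound
$H_{\alpha,v,s}(p)-H_{\alpha,v,s}(q)$ away from $0$ for one prime $v$ at a time.

Let $\eta$ be the point mass at a letter $j$. Minimize $L(\xi)$ over the
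polytope of probability vectors with $O_v(\xi)\le O_v(\eta)$. By Lemma
\ref{L:adic}, the minimum is at most $\log Q_j$. It is attained at a vertex
$\xi$, which is rational and has at most two non-zero coordinates. By (G1),
$L(\xi)<\log Q_j$. So by \eqref{gibbs} there is $\kappa>0$ such that
\[
Z_{\alpha,v,s}(P)\ge e^{\kappa|\alpha|}\,Q_j^\alpha|Q_j|_v^s
\quad\text{for all }j,\ \alpha\le0,\ s\ge0 .
\]
Hence $Z_{\alpha,v,s}(P)\ge e^{\kappa|\alpha|}Z_{\alpha,v,s}(Q)/l$. For some $A$,
the difference of the entropies is thus at least $\kappa/2$ whenever
$\alpha\le-A$.

On the compact set $-A\le\alpha\le0$, $0\le s\le\infty$, the ratio
$Z_{\alpha,v,s}(Q)/Z_{\alpha,v,s}(P)$ is continuous and at most $1$. By Lemma
\ref{L:equal} and (G2), it never equals $1$. So the difference of the entropies
is bounded away from $0$ there too. This proves $\gamma>0$.

\subsection{Proof of Theorem \ref{T:closure}}

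For $\alpha>1$ we have $H_\alpha(p)=-\frac{\alpha}{\alpha-1}\log\|p\|_\alpha$,
which is continuous for the $\ell^1$ distance. So the inequalities are
necessary, by the remark after Lemma \ref{L:nec}.

Conversely, suppose $\|p\|_\alpha\le\|q\|_\alpha$ for all $\alpha>1$, and let
$0<\varepsilon<1/2$. Choose a positive rational vector
$p^\circ\le(1-\varepsilon)p$ with sum at least $1-2\varepsilon$. Choose a
rational probability vector $q'\ge(1-\varepsilon/2)q$ of length $l$. Let $D$ be
a large common denominator of both, and complete $p^\circ$ to a probability
vector $p'$ by appending entries $1/D$. Then $\|p'-p\|_1\le4\varepsilon$ and
$\|q'-q\|_1\le\varepsilon$. By Theorem \ref{T:main}, it remains to show that
$\gamma(p',q')>0$.

For large $D$, the vector $Dp'$ has at least $\varepsilon D\ge2l$ entries equal
to $1$, and all entries of $Dq'$ are at least $2$. Hence
$H_{\alpha,v,s}(p')-H_{\alpha,v,s}(q')\ge\log2$ for all $\alpha\le0$, $s\ge 0$
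and $v$.

Fix $\alpha_0>1$, independently of $D$, such that
$-\frac{\alpha_0}{\alpha_0-1}\log(1-\varepsilon/2)>\log l$. Since
$\|q\|_\alpha\ge1/l$, for large $D$ and all $\alpha\in[\alpha_0,\infty]$ we have
\[
\|p'\|_\alpha\le(1-\varepsilon)\|q\|_\alpha+D^{1/\alpha_0-1}
<(1-\varepsilon/2)\|q\|_\alpha\le\|q'\|_\alpha .
\]
In particular $\|p'\|_{\alpha_0}<1-\varepsilon/2$. So for
$0\le\alpha\le\alpha_0$,
\[
H_\alpha(p')\ge H_{\alpha_0}(p')>\log l\ge H_\alpha(q').
\]
Thus $H_\alpha(p')-H_\alpha(q')$ is positive on the compact interval
$[0,\infty]$, and the proof is complete.

\section{Open questions}

\textbf{Question 1}: Which rational pairs with gap $0$ admit a block code?

By Theorem \ref{T:iff}, such a pair is not in general position. Examples exist:
any clustering of $p$ whose largest entry is still $\max_ip_i$ has gap $0$.

\medskip

\textbf{Question 2}: What is the analogue of Theorem \ref{T:main} for vectors
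with algebraic entries, or for Markov measures?

Proposition \ref{P:code} already applies to algebraic vectors. However, every
embedding of the number field into $\mathbb C$ preserves the identities
$q(w)=\sum_{\varphi(u)=w}p(u)$. So Step 2 in the proof of Proposition
\ref{P:cluster} would have to balance several masses at once.

\end{document}
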